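\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\hO{\widehat{\mathcal O}_\alpha}
\newcommand\fb{\mathfrak b}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\one{\mathbf 1}
\newcommand\bR{\mathbf R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Lines on non-degenerate complete intersections}
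\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Oka counted the divisors which carry smooth curves (``lines'') in a toric resolution of an isolated non-degenerate surface singularity in $\C^3$. Their count can exceed the number of irreducible components of the space of lines. We compute the latter number from the Newton polyhedra, for non-degenerate complete intersections of any dimension and codimension and with any singular locus. More precisely, we give equations for the space of lines along each family with fixed orders of the coordinates, and an exact formula for the codimension of the family. For surfaces in $\C^3$ the count is put in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,O)\subset(\C^n,O)$ be a reduced singular germ with maximal ideal $\fm$. As in \cite{JO}, a \emph{line} is a smooth curve germ on $(X,O)$ which meets $\Sing X$ only at $O$.

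Lines on surfaces were sorted into families by Gonzalez-Sprinberg and Lejeune-Jalabert \cite{GL}. On a normal surface there is one family for each exceptional curve $E$ of the minimal resolution with $\ord_E\fm=1$. The number of these curves is the \emph{line index} $\rho(X,O)$. Simple singularities are studied in \cite{JS} and Pham--Brieskorn surfaces in \cite{JOPS}.

For an isolated non-degenerate surface singularity in $\C^3$, Jiang and Oka \cite[Theorem 7]{JO} find the curves with $\ord_E\fm=1$ in the canonical toric resolution, by solving a linear equation and two congruences for each coordinate and each two-dimensional cone. Their number $\rho(\Sigma^*_{\rm can})$ is an upper bound for $\rho(X,O)$, and the difference can be arbitrarily large \cite[Example 28]{JO}. They point out that the same count can be made for complete intersection surfaces.

In any dimension we define $\rho(X,O)$ as the number of irreducible components of the space of lines. This agrees with the definition above for normal surfaces (\S\ref{S:space}). It is no longer a count of essential divisors: the threefold $x^2+y^2+z^2+w^5=0$ has two of them, both with $\ord_E\fm=1$, but its arcs through $O$ form one irreducible family \cite{JK}. Exceptional divisors on minimal models always give components of the space of arcs \cite{dFD}. All components are known for toric varieties \cite{IK,I} and for some special classes of complete intersections, for instance those in \cite{JK,dFW,FLZ}.

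In this paper $X$ is the closure in $\C^n$ of a complete intersection $f_1=\dots=f_k=0$ in the torus $\C^{*n}$ which is non-degenerate at $O$. The singularity need not be isolated or normal, and $X$ need not be a complete intersection at $O$. For a covector $Q$, let $d(Q)$ be the sum of the $Q$-weighted orders of $f_1,\dots,f_k$. For strictly positive $Q$ put
\begin{equation}\label{eps}
\eps(Q)=\max\Bigl\{m-d(Q)+d(P)+\sum_{\lambda=1}^m d(R_\lambda)\Bigr\}.
\end{equation}
The maximum is taken over all $Q=P+R_1+\dots+R_m$ with $m\ge0$, $P\in\Z_{>0}^n$ and $R_\lambda\in\Z^n_{\ge0}\setminus\{0\}$. Our main result, Theorem \ref{main}, says that \emph{the arcs with order vector $Q$, if there are any, have codimension exactly $\eps(Q)$ among the arcs through $O$}. Here codimension means the dimension of the completed local ring at a generic point. It follows that
\[
\rho(X,O)=\sum_{\min_i q_i=1,\ \eps(Q)=0}\gamma(Q),
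\]
where $\gamma(Q)$ is the number of connected components of the zero set of the face functions in the torus. For lines on an isolated complete intersection singularity, (\ref{eps}) reduces to
\[
\eps(Q)=c(Q)-\min_{\one\le P\le Q}c(P),\qquad c(P):=p_1+\dots+p_n-d(P)
\]
(Theorem \ref{isolated}). In the situation of \cite{JO} we obtain $\rho(X,O)$ itself. The Diophantine systems are replaced by a closed formula, and neither a subdivision nor a blowing-down is needed (Theorem \ref{surface}).

Several ingredients have earlier sources. Weierstrass division is used as in Drinfeld's proof of the Grinberg--Kazhdan theorem \cite{D}. Completed local rings at generic arcs, and the argument of Lemma \ref{nakayama}, come from Reguera \cite{R1}. For the full arc space, their dimension is bounded from below in \cite{MR} and is computed for normal toric varieties in \cite{R2}. Decompositions of a covector are used to deform arcs on toric varieties in \cite{IK,BS,R2}. In our case these deformations are obstructed, and the main step is to show that the obstructions are independent (Proposition \ref{transversal}). For this we differentiate along the residue field of the generic arc, an idea which also appears in \cite{dFD} and in the usual proof that a rational curve through a very general point is free.

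\section{The space of lines}\label{S:space}

We take $X\subset\C^n$ to be algebraic. Let $\cA$ be the scheme of formal arcs $z(t)=(z_1(t),\dots,z_n(t))$ on $X$ with $z(0)=O$. Its coordinates are the coefficients of the $z_i(t)$, and a point of $\cA$ is an arc with coefficients in its residue field. The \emph{order vector} of an arc is $(\ord_tz_1,\dots,\ord_tz_n)$.

Let $\cA^\circ\subset\cA$ be the open set of arcs not contained in $\Sing X$. The \emph{space of lines} is the open set $\cL\subset\cA^\circ$ where some $z_i$ has order one. Thus our lines are formal and parametrized. Let $\rho(X,O)$ be the number of irreducible components of $\cL$. The following facts are known.

\begin{Proposition}\label{finite}
The space $\cA^\circ$ has finitely many irreducible components, and the generic arc of each is dense in an irreducible component of $X$. If $X$ is a normal surface, $\rho(X,O)$ is the line index of \cite{JO}.
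\end{Proposition}

\begin{proof}
Let $\pi:Y\to X$ be a resolution which is an isomorphism over the regular part. Every arc in $\cA^\circ$ lifts to $Y$. The arcs of $Y$ with origin on a given irreducible component of $\pi^{-1}(O)$ form an irreducible set, whose generic arc is dense in a component of $Y$. This proves the first assertion.

For a normal surface, the theorem of Fern\'andez de Bobadilla and Pe Pereira \cite{FP} says that the components of $\cA^\circ$ correspond bijectively to the exceptional curves $E$ of the minimal resolution, the generic arc defining the valuation $\ord_E$. Such a component meets the open set $\cL$ if and only if $\ord_E\fm=1$.
\end{proof}

For $\alpha\in\cA$, let $\fn$ be the maximal ideal of $\cO_{\cA,\alpha}$ and let $\hO$ be the $\fn$-adic completion. We call $\dim\hO$ the \emph{codimension} of an irreducible set with generic point $\alpha$. If $\fn$ is finitely generated, then $\hO$ is a complete Noetherian local ring with the same associated graded ring as $\cO_{\cA,\alpha}$.

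\begin{Lemma}\label{nakayama}
If $\fn$ is finitely generated and $\dim\hO=0$, then $\alpha$ is the generic point of an irreducible component of $\cA$.
\end{Lemma}

\begin{proof}
We have $\fn^l=\fn^{l+1}$ for some $l$. Hence $\fn^l=0$ by Nakayama's lemma, and $\fn$ is a minimal prime.
\end{proof}

\section{Splittings of covectors and the computation of $\rho(X,O)$}

\subsection{Non-degenerate varieties}
Let $N_+=\Z^n_{\ge0}$ be the set of non-negative covectors, ordered componentwise, and let $\one=(1,\dots,1)$. A covector $P$ is \emph{strictly positive} if $P\ge\one$. We write $|P|=\sum p_i$, $P(\nu)=\sum p_i\nu_i$ and $t^Pw=(t^{p_1}w_1,\dots,t^{p_n}w_n)$.

Let $f_1,\dots,f_k\in\C[z_1,\dots,z_n]$ be non-zero. Let $d_j(P)$ be the minimum of $P(\nu)$ over the exponents $\nu$ of $f_j$, and let the face function $f_{j,P}$ be the sum of the terms which attain it. Put
\[
d(P)=\sum_{j=1}^kd_j(P),\qquad X^*(P)=\{w\in\C^{*n}\mid f_{1,P}(w)=\dots=f_{k,P}(w)=0\}.
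\]
We assume throughout that $f=(f_1,\dots,f_k)$ is \emph{non-degenerate} \cite{Kh,O}: for each strictly positive $P$, the matrix $(\partial f_{j,P}/\partial w_i)$ has rank $k$ at every point of $X^*(P)$. The number of connected components of $X^*(P)$ is denoted by $\gamma(P)$.

Let $X$ be the scheme-theoretic closure of $\{f=0\}\cap\C^{*n}$ in $\C^n$, and suppose that $O\in X$. A polynomial vanishes on $X$ if its product with some monomial lies in $(f_1,\dots,f_k)$. So a solution of $f=0$ in a ring lies on $X$ whenever its coordinates are not zero divisors.

For an isolated complete intersection singularity it is no restriction to use polynomials. A high truncation of convergent equations changes neither the Newton polyhedra, nor the face functions above, nor (by finite determinacy) the germ.

For strictly positive $Q$, let $\cA(Q)\subset\cA$ be the locally closed subscheme of arcs with order vector $Q$, and put
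\[
\tilde f_j(t,w)=t^{-d_j(Q)}f_j(t^Qw)\in\C[t,w].
\]

\begin{Lemma}\label{strata}
The scheme $\cA(Q)$ is a disjoint union of integral schemes $\cA(Q,C)$, one for each connected component $C$ of $X^*(Q)$. Let $\alpha=t^Q\bar w(t)$ be the generic point of $\cA(Q,C)$ and $K$ its residue field. Then $\fn$ is finitely generated. Moreover the variables can be divided as $w=(w',w'')$, with $k$ of them in $w''$, so that
\begin{enumerate}
\item the matrix $(\partial\tilde f/\partial w'')(t,\bar w)$ is invertible over $K[[t]]$;
\item the coefficients of $\bar w'(t)$ form a transcendence basis of $K$ over $\C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $z=t^Qw$ and $w=\sum w^{(l)}t^l$ with $w^{(0)}$ in the torus. Then $\cA(Q)$ is defined by $\tilde f(t,w)=0$. The constant term of this equation says that $w^{(0)}\in X^*(Q)$. For $l\ge1$, the coefficient of $t^l$ is the sum of $(\partial f_Q/\partial w)(w^{(0)})\,w^{(l)}$ and a polynomial in $w^{(0)},\dots,w^{(l-1)}$. So $\cA(Q)$ is a tower of affine bundles of rank $n-k$ over the smooth variety $X^*(Q)$. This gives the first assertion. It also gives (1) and (2), if $w''$ is chosen so that $\det(\partial f_Q/\partial w'')$ does not vanish identically on $C$. As $\cA(Q)$ is reduced, $\fn$ is generated by the coefficients of $t^l$ in $z_i$ with $l<q_i$.
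\end{proof}

The same computation shows that $\partial f/\partial z$ has generic rank $k$ along every arc of $\cA(Q)$. By curve selection, $X\cap\C^{*n}$ is smooth of dimension $n-k$ near $O$. Thus $X$ is reduced at $O$, and $\cA(Q)\subset\cA^\circ$.

\subsection{Local equations}
Fix $Q$, $C$, $\alpha$, $K$ and $w=(w',w'')$ as in Lemma \ref{strata}. A \emph{test ring} is a complete Noetherian local $K$-algebra $(B,\fb)$ with residue field $K$. We call $w\in B[[t]]^n$ \emph{normalized} if $w'=\bar w'$ and $w''\equiv\bar w''\bmod\fb$. Its entries are then units.

\begin{Lemma}\label{implicit}
Let $B$ be a test ring. Suppose that $g_1,\dots,g_k\in B[t,w]$ satisfy $g_j\equiv t^{\delta_j}\tilde f_j\bmod\fb$ with $\delta_j\ge0$. Then there is exactly one normalized $w$ such that each $g_j(t,w)$ is a polynomial in $t$ of degree $<\delta_j$. The coefficients of these polynomials lie in $\fb$.
\end{Lemma}

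\begin{proof}
Modulo $\fb$ we have $w=\bar w$ and $g(t,w)=0$. Suppose that existence and uniqueness hold modulo $\fb^l$, and take a normalized lift of the solution. The terms of degree $\ge\delta_j$ of $g_j(t,w)$ have coefficients in $\fb^l$. If we add $\eta\in\fb^l[[t]]^k$ to $w''$, then modulo $\fb^{l+1}$ we add
\[
\diag(t^{\delta_j})\,\frac{\partial\tilde f}{\partial w''}(t,\bar w)\,\eta
\]
to $g(t,w)$. By Lemma \ref{strata}(1), exactly one $\eta$ modulo $\fb^{l+1}$ cancels these terms. Now pass to the limit.
\end{proof}

We call the $\sum\delta_j$ coefficients in Lemma \ref{implicit} the \emph{obstructions} of $g$. By uniqueness they are compatible with homomorphisms of test rings, and they all vanish if and only if $g=0$ has a normalized solution.

A \emph{deformation} of $\alpha$ over $B$ will mean a solution of $f(z)=0$ of the form
\[
z_i=W_i(t)\,w_i(t)\qquad(i=1,\dots,n),
\]
where $w$ is normalized and $W_i\in B[t]$ is monic, with $W_i\equiv t^{q_i}\bmod\fb$ and $W_i(0)=0$. We abbreviate this to $z=Ww$.

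\begin{Proposition}\label{model}
The ring $\hO$ has a structure of test ring for which the local $K$-homomorphisms $\hO\to B$ correspond bijectively to the deformations of $\alpha$ over $B$. It is isomorphic to the quotient of $K[[a]]$ by the obstructions of $g_j=t^{-d_j(\one)}f_j(Ww)$, where $a$ stands for the $|Q|-n$ free coefficients of $W_1,\dots,W_n$.
\end{Proposition}

\begin{proof}
Apply the Weierstrass preparation theorem to the universal arc over $\hO$, and write it as $z=Ww$. By Lemma \ref{strata}(2), the coefficients of $w'$ lift a transcendence basis of $K$. By Hensel's lemma they lie in a unique coefficient field, which makes $\hO$ a test ring.

The local $\C$-homomorphisms $\hO\to B$ which induce the identity on the residue field correspond to the $B$-valued points of $\cA$ which reduce to $\alpha$. The coordinates of such an arc are not zero divisors in $B[[t]]$, so the condition of lying on $X$ is just $f(z)=0$. A homomorphism preserves Weierstrass factorizations. By the uniqueness in Hensel's lemma, it is $K$-linear if and only if it sends $w'$ to $\bar w'$. This proves the first assertion.

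By Lemma \ref{implicit}, a deformation is determined by $W$, and a given $W$ occurs if and only if the obstructions vanish. So the two rings in the statement represent the same functor.
\end{proof}

\subsection{Splittings}
A \emph{splitting} of $Q$ is a sequence $\bR=(P;R_1,\dots,R_m)$ with $m\ge0$ and sum $Q$, where $P$ is strictly positive and $R_\lambda=(r_{\lambda1},\dots,r_{\lambda n})\in N_+\setminus\{0\}$. Put
\[
\delta_j=d_j(Q)-d_j(P)-\sum_\lambda d_j(R_\lambda)\ge0,\qquad \delta=\sum_j\delta_j,\qquad \eps(\bR)=m-\delta .
\]
Thus $\eps(Q)$ is the maximum of the $\eps(\bR)$. The splitting with $m=0$ shows that $\eps(Q)\ge0$.

Given $\bR$, take variables $\tau=(\tau_1,\dots,\tau_m)$ and put
\begin{equation}\label{split}
W_i=t^{p_i}\prod_\lambda(t-\tau_\lambda)^{r_{\lambda i}},\quad
\Pi_j=t^{d_j(P)}\prod_\lambda(t-\tau_\lambda)^{d_j(R_\lambda)},\quad
g_j=\frac{f_j(Ww)}{\Pi_j}.
\end{equation}
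Each term of $f_j(Ww)$ is divisible by $\Pi_j$. Hence $g_j\in\C[t,\tau,w]$, and $g_j|_{\tau=0}=t^{\delta_j}\tilde f_j$. Lemma \ref{implicit} over $K[[\tau]]$ gives a normalized $w(\tau,t)$ with
\begin{equation}\label{obstr}
g_j(t,\tau,w(\tau,t))=\sum_{l<\delta_j}F_{jl}(\tau)\,t^l .
\end{equation}
The ring $B_\bR=K[[\tau]]/(F_{jl})$ carries a deformation of $\alpha$. There are $\delta$ series $F_{jl}$, all without constant term. By Krull's theorem,
\begin{equation}\label{krull}
\dim B_\bR\ge\eps(\bR).
\end{equation}

The opposite inequality holds where the roots do not collide. Call a deformation over $B$ \emph{split} if $B$ is a domain, the $W_i$ are products of linear factors, and their roots generate $\fb$. Let $0,\tau_1,\dots,\tau_m$ be the \emph{distinct} roots of $W_1\cdots W_n$. Their multiplicities in $W_1,\dots,W_n$ form a splitting of $Q$, which we call the \emph{type} of the deformation.

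\begin{Proposition}\label{transversal}
If $B$ carries a split deformation of type $\bR$, then $\dim B\le\eps(\bR)$.
\end{Proposition}

\begin{proof}
If $m=0$, then $B=K$ and $\eps(\bR)=0$. Let $m>0$. The roots define a surjection $K[[\tau]]\to B$, whose kernel is a prime $\fp$. Since $B[[t]]$ is a domain, $f(z)=0$ implies $g(t,\tau,w)=0$. So $w$ is the image of $w(\tau,t)$ and all $F_{jl}$ lie in $\fp$. We will show that the matrix $\partial F/\partial\tau$ has rank $\delta$ modulo $\fp$. Then the $F_{jl}$ are part of a regular system of parameters of $K[[\tau]]_\fp$, and so $\dim B\le m-\delta$.

Take a discrete valuation ring which dominates $B$. Complete it, and choose a coefficient field $K'\supset K$. This gives a local inclusion $B\subset S:=K'[[s]]$. Put $A=K'[[s,t]]$. We regard $z$, $w$ and the partial derivatives $g_\tau$ and $g_w=(g_{w'},g_{w''})$, evaluated on the deformation, as matrices over $A$. Consider the $S$-module
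\[
M=A^k/(g_{w''}A^k+g_\tau S^m).
\]

\smallskip\noindent
\emph{Step 1. $M$ is the cokernel of $\partial F/\partial\tau:S^m\to S^\delta$.}
Identify $S^\delta$ with the set of vectors in $A^k$ whose $j$-th entry is a polynomial in $t$ of degree $<\delta_j$. Modulo $s$, the matrix $g_{w''}$ is $\diag(t^{\delta_j})$ times an invertible matrix. So the map $A^k\oplus S^\delta\to A^k$, $(\eta,h)\mapsto g_{w''}\eta+h$, is bijective modulo $s$. Both sides are $s$-adically complete and have no $s$-torsion, so it is bijective. Differentiating (\ref{obstr}) shows that $g_{\tau_\lambda}\equiv\partial F/\partial\tau_\lambda$ modulo $g_{w''}A^k$. The claim follows.

\smallskip\noindent
\emph{Step 2. $M$ is a quotient of $A^k/g_wA^n$.}
Let $\xi\in K'[[t]]^{n-k}$. The coefficients of $w'=\bar w'$ are algebraically independent over $\C$. As the characteristic is zero, there is a $\C$-derivation $D$ of $K'$ with $Dw'=\xi$. Here $D$ acts on $A$ coefficientwise. The polynomials $g_j$ have complex coefficients, so $g(t,\tau,w)=0$ gives
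\[
g_{w'}\,\xi+g_{w''}\,Dw''+g_\tau\,D\tau=0,\qquad D\tau\in S^m.
\]
Hence $g_{w'}\xi$ is zero in $M$. Expanding in powers of $s$, we see that the image of $g_{w'}A^{n-k}$ in $M$ lies in $\bigcap_ls^lM$. This intersection is zero, since $M$ is finitely generated by Step 1.

\smallskip\noindent
\emph{Step 3. $A^k/g_wA^n$ has finite length.}
Let $\fq$ be a prime of height one in $A$. We must find a maximal minor of $g_w$ outside $\fq$. Let $R=(\ord_\fq z_i)_i$. It equals $P$ if $\fq=(t)$, equals $R_\lambda$ if $\fq=(t-\tau_\lambda)$, and is zero otherwise. Here we use that the roots are distinct. In all cases $\ord_\fq\Pi_j=d_j(R)$. Since the $w_i$ are units and
\begin{equation}\label{G}
G_{ji}:=w_i\frac{\partial g_j}{\partial w_i}=\frac1{\Pi_j}\,z_i\frac{\partial f_j}{\partial z_i}(z),
\end{equation}
it is enough to find a maximal minor of $(z_i\,\partial f_j/\partial z_i)$ of order $d(R)$ along $\fq$.

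Compose $\ord_\fq$ with a discrete valuation which dominates $A/\fq$. We get a valuation $v$ with values in the lexicographically ordered group $\Z^2$, positive on the maximal ideal of $A$. Write $v(z_i)=(r_i,r_i')>0$. For a large integer $L$, the covector $R^*=LR+R'$ is strictly positive, and it orders the finitely many monomials of the $f_j$ in the same way as $v$.

Choose a homomorphic section $\sigma$ of $v$, and let $u_i\ne0$ be the residue of $z_i/\sigma(v(z_i))$. The terms of least value in $f_j(z)=0$ give $f_{j,R^*}(u)=0$. By the Nullstellensatz, non-degeneracy holds over any extension field of $\C$. So some maximal minor of $(u_i\,\partial_if_{j,R^*}(u))$ is non-zero. The same minor of $(z_i\,\partial f_j/\partial z_i)$ then has value $\sum_j\min_\nu v(z^\nu)$, where $\nu$ runs over the exponents of $f_j$. The first coordinate of this value is $d(R)$, as required.

\smallskip
By Steps 2 and 3, $M$ is killed by a power of $s$. By Step 1, $\partial F/\partial\tau$ has rank $\delta$.
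\end{proof}

\subsection{Computation of $\rho(X,O)$}
We call $Q$ \emph{rigid} if $\eps(Q)=0$. Let $\cV_{\rm ns}$ be the set of strictly positive covectors $Q$ with $X^*(Q)\ne\emptyset$ and $\min_iq_i=1$.

\begin{Theorem}\label{main}
Let $f_1,\dots,f_k$ be non-degenerate. Let $Q$ be strictly positive and let $C$ be a connected component of $X^*(Q)$.
\begin{enumerate}
\item The codimension of $\cA(Q,C)$ in $\cA$ is $\eps(Q)$.
\item The closure of $\cA(Q,C)$ in $\cA^\circ$ is an irreducible component if and only if $Q$ is rigid. Every irreducible component arises from exactly one pair $(Q,C)$.
\item We have
\[
\rho(X,O)=\sum_{Q\in\cV_{\rm ns},\ Q\ \text{\rm rigid}}\gamma(Q).
\]
In particular, $\cL\ne\emptyset$ if and only if $\cV_{\rm ns}\ne\emptyset$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) For any splitting $\bR$, Proposition \ref{model} gives a homomorphism $\hO\to B_\bR$. Each $\tau_\lambda$ is a root of some $W_i$, so a power of it lies in $\fn B_\bR$. With (\ref{krull}) this gives $\dim\hO\ge\dim B_\bR\ge\eps(\bR)$.

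Conversely, take a quotient domain of $\hO$ of the same dimension. Adjoin to it the roots of the $W_i$ in an algebraic closure of its field of fractions. The result $B$ is a domain, finite over a complete local domain, so it is complete local of dimension $\dim\hO$. The roots lie in its maximal ideal. The coefficients of the $W_i$ below the leading ones generate the maximal ideal of $\hO$, so the quotient of $B$ by the roots is $K$. Thus $B$ is a test ring with a split deformation, of some type $\bR$. Proposition \ref{transversal} gives $\dim\hO\le\eps(\bR)\le\eps(Q)$.

(2) If $Q$ is rigid, apply (1) and Lemma \ref{nakayama}. Otherwise the ring $B$ just constructed is not a field, so its type has $m>0$ and $P\ne Q$. Over the field of fractions of $B$, the deformation is an arc with order vector $P$, and it specializes to $\alpha$. Hence $\alpha$ is not the generic point of a component.

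By Proposition \ref{finite}, no coordinate vanishes identically on the generic arc of a component of $\cA^\circ$. So this arc belongs to exactly one of the irreducible sets $\cA(Q,C)$, and it must be the generic point of that set.

(3) The components of $\cL$ correspond to the components of $\cA^\circ$ whose generic point lies in $\cL$. Also $\cA(Q)\subset\cL$ for all $Q\in\cV_{\rm ns}$.
\end{proof}

\begin{Remark}
The rigid covectors lie in an explicit finite set. The function $d$ is linear on each cone of the dual Newton diagram of $f_1\cdots f_k$. Write $Q=\sum x_iV_i$ with $x_i>0$, where the $V_i$ are linearly independent primitive generators of rays of one cone. If some $x_i>1$, then $(Q-V_i;V_i)$ is a splitting with $m=1$ and $\delta=0$. So a rigid $Q$ has $x_i\le1$ for all $i$.
\end{Remark}

For lines on an isolated singularity only the first member of a splitting matters. Put $c(P)=|P|-d(P)$.

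\begin{Theorem}\label{isolated}
Assume in addition that $\partial f/\partial z$ has rank $k$ on a punctured neighborhood of $O$ in $X$. Let $Q\in\cV_{\rm ns}$.
\begin{enumerate}
\item We have $\eps(Q)=c(Q)-\min\{c(P)\mid\one\le P\le Q\}$. Thus $Q$ is rigid if and only if $c(P)\ge c(Q)$ whenever $\one\le P\le Q$.
\item Let $\one\le P\le Q$, and suppose that $c(P')>c(P)$ for all $P'\ne P$ with $P\le P'\le Q$. Then $\cA(Q)$ lies in the closure of $\cA(P)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For every splitting we have
\begin{equation}\label{epsc}
\eps(\bR)=c(Q)-c(P)-\sum_\lambda\bigl(c(R_\lambda)-1\bigr).
\end{equation}
Given $P$, let $\bR_P$ be a splitting with first member $P$ in which all $R_\lambda$ are unit vectors. Then $c(R_\lambda)\le1$, so $\eps(\bR_P)\ge c(Q)-c(P)$.

We claim that a split deformation over $B$ of type $(P;R_1,\dots,R_m)$ satisfies
\begin{equation}\label{claim}
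\dim B\le c(Q)-c(P).
\end{equation}
By (\ref{epsc}) and Proposition \ref{transversal}, it is enough to show $c(R)\ge1$ for $R=R_\lambda$. We use the notation of the proof of that proposition, with $\fq=(t-\tau_\lambda)$.

Some $q_\ell$ equals $1$, so $z_\ell=tw_\ell\notin\fq$. Thus $z\bmod\fq$ is a non-constant arc through $O$. By hypothesis there is a set $I$ of $k$ indices with $\det(\partial f_j/\partial z_i)_{i\in I}\notin\fq$. By (\ref{G}), the corresponding submatrix $G_I$ of $G$ satisfies
\[
0\le\ord_\fq\det G_I=\sum_{i\in I}r_i-d(R)\le c(R).
\]
If $c(R)=0$, then $r_i=0$ for $i\notin I$, and $G_I$ is invertible over $A_\fq$. Apply $(t-\tau_\lambda)\partial/\partial t$ to $f_j(z)=0$ and divide by $\Pi_j$. This gives $\sum_iG_{ji}r_i\equiv0\bmod\fq A_\fq$ for all $j$. Hence $R=0$, a contradiction. This proves (\ref{claim}).

Applying (\ref{claim}) to the ring $B$ in the proof of Theorem \ref{main}(1), we get (1). For (2), fix $C$ and let $B$ be a quotient domain of $B_{\bR_P}$ of maximal dimension. Its deformation is split, and the first member $P'$ of its type satisfies $P\le P'\le Q$. By (\ref{krull}) and (\ref{claim}),
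\[
c(Q)-c(P)\le\dim B\le c(Q)-c(P').
\]
Hence $P'=P$, and $\alpha$ is a specialization of a point of $\cA(P)$.
\end{proof}

\subsection{Surfaces in $\C^3$}
Now let $n=3$ and $k=1$, and let $f$ have an isolated singularity at $O$. Write $\Delta(Q)$ for the face of the Newton polyhedron on which $Q$ is minimal. For a compact edge $\Xi$, let $r(\Xi)$ be the number of its interior lattice points, and put
\[
\cV^{(\ell)}(\Xi)=\{Q\in N_+\mid\Delta(Q)=\Xi,\ q_\ell=1\}.
\]
We have $\gamma(Q)=r(\Xi)+1$ if $\Delta(Q)=\Xi$, and $\gamma(Q)=1$ if $\dim\Delta(Q)=2$ \cite[III, \S6]{O}. So Theorem \ref{main} gives
\begin{equation}\label{rho}
\begin{split}
\rho(X,O)={}&\#\{Q\in\cV_{\rm ns}\mid\dim\Delta(Q)=2,\ Q\text{ rigid}\}\\
&+\sum_\Xi(r(\Xi)+1)\,\#\Bigl\{Q\in\bigcup_{\ell=1}^3\cV^{(\ell)}(\Xi)\Bigm|Q\text{ rigid}\Bigr\}.
\end{split}
\end{equation}
We make the terms explicit. By symmetry it is enough to treat $\ell=1$.

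Let $e=(e_1,e_2,e_3)$ be a primitive vector along $\Xi$. Let $U$ and $V$ be the covectors of the two-dimensional faces, compact or not, which meet along $\Xi$. If $\gcd(e_2,e_3)=1$, choose integers $\lambda,\mu$ with $\lambda e_3-\mu e_2=1$. Let $\theta_-<\theta_+$ be the values at $U$ and $V$ of
\[
\theta(Q)=(\lambda q_2+\mu q_3)/q_1 .
\]
If $q_1=0$, the value is $\pm\infty$ according to the sign of the numerator.

We call $\Xi$ \emph{thin} if its projection to the $(\nu_2,\nu_3)$-plane lies on a coordinate axis, or joins $(0,1)$ to a point $(j,0)$, or joins $(1,0)$ to a point $(0,j)$.

\begin{Theorem}\label{surface}
\begin{enumerate}
\item If $\gcd(e_2,e_3)\ne1$, then $\cV^{(1)}(\Xi)$ is empty. Otherwise
\[
\cV^{(1)}(\Xi)=\{(1,\ \mu e_1+je_3,\ -\lambda e_1-je_2)\mid j\in\Z,\ \theta_-<j<\theta_+\}.
\]
\item Let $\gcd(e_2,e_3)=1$. If $\Xi$ is not thin, all members of $\cV^{(1)}(\Xi)$ are rigid, and their number is
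\[
\lceil\theta_+\rceil-\lfloor\theta_-\rfloor-1 .
\]
If $\Xi$ is thin, $\cV^{(1)}(\Xi)$ is totally ordered, and only its least member can be rigid.
\item Let $Q\in\cV_{\rm ns}$ with $q_1=1$. For the exponents $\nu$ of $f$ put $h(\nu)=Q(\nu)-d(Q)$, and let
\[
j_2=\max\bigl(0,\max_{\nu_3=0}(\nu_2-h(\nu))\bigr),\qquad
j_3=\max\bigl(0,\max_{\nu_2=0}(\nu_3-h(\nu))\bigr).
\]
Then $Q$ fails to be rigid if and only if one of the two covectors $P=Q-(0,1,j_2)$, $P=Q-(0,j_3,1)$ is strictly positive and has $c(P)<c(Q)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) A member of $\cV^{(1)}(\Xi)$ satisfies $e_1+e_2q_2+e_3q_3=0$. As $e$ is primitive, this forces $\gcd(e_2,e_3)=1$. In that case the integral solutions are the displayed covectors with $j\in\Z$, and $\theta$ takes the value $j$ on them. We have $\Delta(Q)=\Xi$ if and only if $Q$ is a positive combination of $U$ and $V$. This means $\theta_-<j<\theta_+$.

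(2) We use Theorem \ref{isolated}(1). A strictly positive $P\le Q$ has the form $Q-(0,i,j)$ with $i,j\ge0$. The inequality $c(P)<c(Q)$ is equivalent to
\begin{equation}\label{test}
h(\nu)>i(\nu_2-1)+j(\nu_3-1)\quad\text{for all exponents $\nu$ of $f$}.
\end{equation}
Suppose that this holds, with $i\le j$ say. On $\Delta(Q)$ we have $h=0$, so $i\nu_2+j\nu_3<i+j$. Thus each exponent on $\Delta(Q)$ has $\nu_3=0$ or $(\nu_2,\nu_3)=(0,1)$. If $\Delta(Q)=\Xi$, then $\Xi$ is thin. So for an edge which is not thin, all members are rigid. Their number is finite by Theorem \ref{main} and Proposition \ref{finite}, and it is given by (1).

If $\Xi$ is thin, then after exchanging the last two coordinates if necessary, consecutive members of $\cV^{(1)}(\Xi)$ differ by $R=(0,1,j)$ for some $j\ge0$, and $R(\nu)=j$ on $\Xi$. So $c$ increases by one from each member to the next.

(3) Suppose that (\ref{test}) holds with $i\le j$. We first reduce to a pair, no larger than $(i,j)$, which has an entry equal to $1$. If $i=0$, then $j\ge1$, and (\ref{test}) also holds for $(0,1)$ because $h\ge0$.

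If $i\ge1$, put $j'=\lceil j/i\rceil$. Then $j'\le j-i+1$, since $(i-1)(j-i)\ge0$. Let $y$ and $y'$ be the right hand sides of (\ref{test}) for $(i,j)$ and $(1,j')$. As $h\ge0$, it suffices to show that $y'<0$ or $y'\le y$.
\begin{itemize}
\item If $\nu_2,\nu_3\ge1$, then $y'\le y$.
\item If $\nu_3=0$, then $y\ge iy'$.
\item If $(\nu_2,\nu_3)=(0,1)$, then $y'=-1$.
\item If $\nu_2=0$ and $\nu_3\ge2$, then $y-y'\ge j-j'-i+1\ge0$.
\end{itemize}
So only the pairs $(1,j)$ and $(j,1)$ with $j\ge0$ need to be tested.

For $(1,j)$, the conditions (\ref{test}) with $\nu_3=0$ say that $j\ge j_2$. The other conditions, and the positivity of $P$, remain true when $j$ decreases. So we may take $j=j_2$. The pairs $(j,1)$ are treated in the same way. The converse is immediate from Theorem \ref{isolated}(1).
\end{proof}

The overlaps in (\ref{rho}) are also explicit. If $e=\pm(1,-1,0)$, then $\cV^{(1)}(\Xi)=\cV^{(2)}(\Xi)$. Otherwise these sets can share only the covector $(1,1,-(e_1+e_2)/e_3)$, and only if $e_3\ne0$. Thus, for each $\ell$, formula (\ref{rho}) needs one application of Euclid's algorithm for each edge, and at most one test (3) for each thin edge and each two-dimensional face.

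\begin{Example}
Let $f=z_1z_2+z_2^{ab}+z_3^b$ with $a,b\ge2$. The toric count is $\rho(\Sigma^*_{\rm can})=a+b-2$ \cite[Example 28]{JO}. Here $c(P)\ge p_3\ge1=c(\one)$ for all strictly positive $P$, so $\eps(Q)=c(Q)-1$ on $\cV_{\rm ns}$. The rigid members of $\cV_{\rm ns}$ are therefore $(i,b-i,1)$ with $0<i<b$, and $\rho(X,O)=b-1$. The remaining covectors $(jb-1,1,j)$, $2\le j\le a$, of the toric resolution give families of codimension $j-1$.
\end{Example}

\section{Applications}

\subsection{Pham--Brieskorn complete intersections}
Let
\[
f_j=\sum_{i=1}^nb_{ji}z_i^{a_i}\qquad(j=1,\dots,k),
\]
where $a_i\ge2$, $n-k\ge2$, and no minor of $(b_{ji})$ vanishes. This is a non-degenerate isolated complete intersection singularity. The case $(n,k)=(3,1)$ is the subject of \cite{JOPS}, and the case $(4,2)$ with coprime exponents is considered in \cite[\S5.4]{JO}. For an integer $u\ge1$ put
\[
\chi(u)=\sum_{i=1}^n\Bigl\lceil\frac u{a_i}\Bigr\rceil-ku,\qquad I(u)=\{i\mid a_i\text{ divides }u\},
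\]
\[
\gamma_u=\begin{cases}
0&\text{if }\#I(u)\le k,\\
\prod_{i\in I(u)}a_i\big/\lcm(a_i\mid i\in I(u))&\text{if }\#I(u)=k+1,\\
1&\text{if }\#I(u)\ge k+2.
\end{cases}
\]

\begin{Proposition}\label{brieskorn}
We have $\rho(X,O)=\sum\gamma_u$, where the sum is over the integers $u$ with $1\le u\le\max_ia_i$ and $\chi(u)=\min_{1\le v\le u}\chi(v)$.
\end{Proposition}

\begin{proof}
We have $d(P)=k\min_ia_ip_i$. Put $Q_u=(\lceil u/a_i\rceil)_i$. Let $Q\in\cV_{\rm ns}$ and $u=\min_ia_iq_i$. Then $u\le\max_ia_i$, and $\#I(u)>k$ because $X^*(Q)\ne\emptyset$. Also $Q_u\le Q$ and $d(Q_u)=d(Q)$. So $Q$ can be rigid only if $Q=Q_u$.

Conversely, let $u\le\max_ia_i$ and $\#I(u)>k$. The face functions of $Q_u$ involve exactly the variables in $I(u)$. If $\#I(u)=k+1$, then $X^*(Q_u)$ is a coset of the subgroup on which the $z_i^{a_i}$, $i\in I(u)$, are all equal. If $\#I(u)\ge k+2$, it is the product of a torus and a non-empty open subset of a normal weighted cone. In both cases $\gamma(Q_u)=\gamma_u$. Moreover $Q_u\in\cV_{\rm ns}$ and $c(Q_u)=\chi(u)$.

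If $\one\le P\le Q_u$, then $v=\min_ia_ip_i\le u$ and $c(P)\ge\chi(v)$. If $1\le v\le u$, then $Q_v\le Q_u$ and $c(Q_v)\le\chi(v)$. By Theorem \ref{isolated}, $\eps(Q_u)=\chi(u)-\min_{1\le v\le u}\chi(v)$.
\end{proof}

In particular, there is a line if and only if some $k+1$ of the exponents have least common multiple at most $\max_ia_i$.

\begin{Example}
Take $k=1$ and the exponents $(2,3,5,14)$. The values $u=6,10,12,14$ contribute $1,1,1,2$, so $\rho(X,O)=5$. This agrees with the number of components of $\cA$ found in \cite[Theorem A]{FLZ}. That paper also uses the function $c$, for the exponents $(2,3,a_3,a_4)$ with $3\le a_3\le5$ and $a_4\ge a_3$.
\end{Example}

\subsection{Degenerate surfaces in $\C^3$}
A degenerate hypersurface can become non-degenerate in a larger ambient space, and then our formulas apply to it. For example, all surface singularities of splice type are non-degenerate complete intersections \cite{CPS}.

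\begin{Example}
Let $X$ be the surface $(y^2-x^3)^2=x^5y+z^a$, where $a\ge5$ is prime to $26$. Its singularity is isolated, and its equation is degenerate. We show that $\rho(X,O)=\lfloor a/26\rfloor$. Embed $X$ in $\C^4$, with coordinates $(x,y,z,u)$, by
\[
f_1=y^2-x^3-u,\qquad f_2=u^2-x^5y-z^a .
\]
At a point of $X^*(Q)$, let $m_1,\dots,m_6$ be the values of these six terms, where a term which is not in the face function counts as $0$. The logarithmic gradients of the face functions are
\[
(3m_2,\,2m_1,\,0,\,m_3)\quad\text{and}\quad(5m_5,\,m_5,\,am_6,\,2m_4),
\]
and neither is zero. If they were proportional, we would have $m_6=0$ and $m_4=-m_5$. Then $(m_1,m_2,m_3)$ would be a non-zero multiple of $(\frac12,\frac53,-2)$, contrary to $m_1+m_2+m_3=0$. So $(f_1,f_2)$ is non-degenerate.

Let $Q\in\cV_{\rm ns}$. Suppose that $u$ occurs in $f_{1,Q}$. Then $q_4=\min(3q_1,2q_2)$ and $5q_1+q_2>2q_4$, so $aq_3=2q_4$. This gives $q_3\ge2$ and $q_4\ge5$, and no $q_i$ is $1$. Hence $u$ does not occur, $(q_1,q_2)=(2j,3j)$ and $q_3=1$. The minimum of $2q_4$, $13j$, $a$ is attained twice, so
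\[
Q=(4i,6i,1,13i),\qquad 1\le i<a/26 .
\]
Each of these covectors has $\gamma(Q)=1$. For $\one\le P\le Q$ we have $d(P)\le2p_2+\frac12(2p_4+5p_1+p_2)$, and so
\[
c(P)\ge1-\tfrac32(p_1+p_2)\ge1-15i=c(Q).
\]
Thus all of them are rigid.
\end{Example}

\section{Remarks}

\subsection{Non-isolated singularities}
The hypothesis of Theorem \ref{isolated} cannot be dropped. Consider $z_1^3+z_2^3+z_3^3=0$ in $\C^4$, and $Q=(q,q,q,1)$. Then $c(P)\ge1=c(Q)$ for all strictly positive $P$. But the splitting of $Q$ into $\one$ and $q-1$ copies of $(1,1,1,0)$ has $\delta=0$, so $\eps(Q)\ge q-1$. The deformed lines meet the singular locus again at the points $t=\tau_\lambda$.

\subsection{Subvarieties of toric varieties}
Let $Z$ be an affine toric variety, not necessarily normal, with cone $\sigma$ and a fixed point $O$. Embed it in $\C^n$ by monomials. Its torus is cut out of $\C^{*n}$ by the binomials attached to a basis of the lattice of relations. If a covector $Q\in N_+$ is not in $\sigma$, one of these binomials has a monomial as face function. Otherwise each binomial is its own face function. So Theorem \ref{main} applies to $Z$, and to the closure in $Z$ of any complete intersection in its torus which is non-degenerate for the covectors in the interior of $\sigma$.

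The members of the type of a split deformation lie in $\sigma$, and for such a splitting the binomials contribute nothing to $\delta$. Hence (\ref{eps}) can be evaluated inside $\sigma$, with $P$ in the interior and with the binomials omitted. For $Z$ itself, the rigid covectors are the lattice points of the interior of $\sigma$ which are minimal for the order defined by $\sigma$, in accordance with \cite{IK,I}.

\subsection{Adjacencies}
Theorem \ref{main} finds the components of $\cL$ and the codimension of every family $\cA(Q,C)$. It does not list all the families whose closure contains a given one. For this one needs to know which splittings occur as types of split deformations. Theorem \ref{isolated}(2) gives a sufficient condition, and we do not have a complete criterion.

\begin{thebibliography}{JOPS}

\bibitem[BS]{BS} D. Bourqui and J. Sebag, \emph{Finite formal model of toric singularities}, J. Math. Soc. Japan 71 (2019).

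\bibitem[CPS]{CPS} M. A. Cueto, P. Popescu-Pampu and D. Stepanov, \emph{Local tropicalizations of splice type surface singularities}, arXiv:2108.05912.

\bibitem[dFD]{dFD} T. de Fernex and R. Docampo, \emph{Terminal valuations and the Nash problem}, Invent. Math. 203 (2016), 303--331.

\bibitem[dFW]{dFW} T. de Fernex and S.-H. Wang, \emph{Families of jets of arc type and higher (co)dimensional Du Val singularities}, arXiv:2306.08291.

\bibitem[D]{D} V. Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[FP]{FP} J. Fern\'andez de Bobadilla and M. Pe Pereira, \emph{The Nash problem for surfaces}, Ann. of Math. 176 (2012), 2003--2029.

\bibitem[FLZ]{FLZ} S. Fu, Z. Li and H. Zuo, \emph{On two open problems by Johnson and Koll\'ar}, arXiv:2609.10481.

\bibitem[GL]{GL} G. Gonzalez-Sprinberg and M. Lejeune-Jalabert, \emph{Families of smooth curves on surface singularities and wedges}, Ann. Polon. Math. 67 (1997), 179--190.

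\bibitem[I]{I} S. Ishii, \emph{The local Nash problem on arc families of singularities}, Ann. Inst. Fourier 56 (2006); arXiv:math/0507530.

\bibitem[IK]{IK} S. Ishii and J. Koll\'ar, \emph{The Nash problem on arc families of singularities}, Duke Math. J. 120 (2003), 601--620.

\bibitem[JO]{JO} G. Jiang and M. Oka, \emph{Lines on non-degenerate surfaces}, arXiv:math/0005070.

\bibitem[JOPS]{JOPS} G. Jiang, M. Oka, D. T. Pho and D. Siersma, \emph{Lines on Brieskorn--Pham surfaces}, Kodai Math. J. 23 (2000).

\bibitem[JS]{JS} G. Jiang and D. Siersma, \emph{Local embeddings of lines in singular hypersurfaces}, Ann. Inst. Fourier 49 (1999), 1129--1147.

\bibitem[JK]{JK} J. M. Johnson and J. Koll\'ar, \emph{Arc spaces of $cA$-type singularities}, J. Singul. 7 (2013), 238--252.

\bibitem[Kh]{Kh} A. G. Khovanskii, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11 (1977), 289--296.

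\bibitem[MR]{MR} H. Mourtada and A. J. Reguera, \emph{Mather discrepancy as an embedding dimension in the space of arcs}, Publ. Res. Inst. Math. Sci. 54 (2018).

\bibitem[O]{O} M. Oka, \emph{Non-degenerate complete intersection singularity}, Hermann, Paris, 1997.

\bibitem[R1]{R1} A. J. Reguera, \emph{A curve selection lemma in spaces of arcs and the image of the Nash map}, Compos. Math. 142 (2006), 119--130.

\bibitem[R2]{R2} A. J. Reguera, \emph{Arc spaces and wedge spaces for toric varieties}, Ann. Inst. Fourier 73 (2023).

\end{thebibliography}

\end{document}
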